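\documentclass[letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cv}{\mathsf{c}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fin}{fin}

\title{$q$-deformations of hyperplane walks}
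\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tsetlin library is one of the random walks of Bidigare, Hanlon and Rockmore on the chambers of a hyperplane arrangement. Ayyer, Brauner, de Gier and Schilling recently deformed the library using the Hecke algebra. We extend their deformation to arbitrary weights on the faces of the braid arrangement, and more generally of any \emph{stable} arrangement. This class includes the type $B$ and Catalan arrangements, and in suitable coordinates every real arrangement is a subarrangement of a stable one. For every real $q\geqslant1$, we prove that the transition matrices attached to the faces are simultaneously triangularizable. Each flat contributes an explicit eigenvalue, linear in the weights, with the classical multiplicity. On permutations of $n$ letters, we show that every such walk mixes within $O(n)$ relaxation times. For $q>1$ the deformed riffle shuffle has cutoff at $(1-q^{-1})n$, in contrast with $\frac32\log_2n$ at $q=1$.
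\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tsetlin library~\cite{Ts} is the Markov chain on orderings of $n$ books in which book $i$ moves to the front with probability $w_i$. Its eigenvalues are partial sums of the weights~\cite{Ph}. Bidigare, Hanlon and Rockmore~\cite{BHR} discovered that this is an instance of a general phenomenon. Every probability measure on the faces of a real hyperplane arrangement drives a walk on the chambers, and the eigenvalues of the walk are partial sums of the face weights. The braid arrangement alone gives a large family of card shuffles, including the inverse riffle shuffle. Brown and Diaconis~\cite{BD} studied the stationary distributions and rates of convergence of these walks, and Brown~\cite{Br} extended the theory to left regular bands.

The library also has a $q$-analogue. Brown~\cite{Br} defined one on flags in $\F_q^n$. With equal weights it is given by an element of the Hecke algebra, studied in~\cite{Lu,BCR,ABCCL}; see~\cite{AW} for cutoff results on related Hecke shuffles. Ayyer, Brauner, de Gier and Schilling~\cite{ABGS} constructed a weighted version on permutations for every real $q\geqslant1$. They proved that its eigenvalues are still linear in the weights and have the classical multiplicities.

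It is natural to ask whether the $q$-Tsetlin library, like the classical one, belongs to a solvable family with one parameter for every face. The first candidate is the walk by projections on the chambers of a building (see~\cite{Di}), but this fails already for three cards (Remark~\ref{rem:building}). In this paper, we answer the question affirmatively by a different construction. To our knowledge, no such family was known, even for the braid arrangement.

\subsection{Definition of hyperplane walks}
Let $\A$ be a finite set of affine hyperplanes in $\R^n$, with $n\geqslant2$. Fix an equation for each $H\in\A$, and let $\sigma_H(x)\in\{+,-,0\}$ be its sign at $x$. A \emph{face} is a maximal set on which all these signs are constant, and a \emph{chamber} is a face with no zero sign. A \emph{flat} is a nonempty intersection of hyperplanes of $\A$; the whole space counts as a flat. We write $\mu(X)$ for the M\"obius function from $\R^n$ to the flat $X$. By Zaslavsky's theorem~\cite{Za}, there are $\sum_X|\mu(X)|$ chambers.

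Given a face $F\ni f$ and a chamber $C\ni x$, let $FC$ be the chamber containing $(1-\epsilon)f+\epsilon x$ for small $\epsilon>0$. The \emph{hyperplane walk} with probabilities $(w_F)$ moves from $C$ to $FC$ with probability $w_F$. By~\cite{BHR}, each flat $X$ contributes the eigenvalue
\begin{equation}\label{eq:BHR}
\sum_{F\subseteq X}w_F\qquad\text{with multiplicity }|\mu(X)|.
\end{equation}

The \emph{braid arrangement} consists of the hyperplanes $x_i=x_j$. We identify a chamber with the deck of cards $1,\dots,n$ listed by increasing coordinate. A face is an ordered partition $F=(F_1,\dots,F_m)$ of $[n]=\{1,\dots,n\}$ into \emph{piles}. It acts by dealing the deck into these piles, keeping the relative order within each, and stacking them.

\subsection{$q$-deformations of hyperplane walks}
Our deformation changes the way a pile inherits its order from the deck. Each pile is treated as a parking lot, the cards enter it as cars in the order of the deck, and the pile is ordered by the times at which its sites fill up. Moving one card to the front in this way is exactly a step of the $q$-Tsetlin library. The rule makes sense for a large class of arrangements, and our main result, Theorem~\ref{thm:main}, replaces~\eqref{eq:BHR} by
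\[
\sum_{F\subseteq X}w_F\,q^{-\coinv_X(F)}\qquad\text{with multiplicity }|\mu(X)|,
\]
where $\coinv_X(F)$ is a count of coinversions. We also determine when the stationary distribution is unique, give a formula for it, and bound the mixing time.

The class of arrangements does not include the Coxeter arrangements of type $D$ or of exceptional type themselves, only larger arrangements containing them. Our sharpest mixing results are for the braid arrangement.

\subsection{Our methods}
The classical proofs use the semigroup structure of the faces. The deformed moves do not satisfy the relations of that semigroup, and the deformed walk need not be diagonalizable. We attach to each flat a space of functions, obtained by applying some rows of a random unitriangular matrix over $\F_q$ to a flag. A move either reproduces such a function, enlarges the flat, or pushes the rows towards smaller indices. The last possibility is absent at $q=1$. It goes in one direction only, and this yields triangularity. The motion of the rows also defines a branching process which controls the mixing time.

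As in~\cite{Lu,ABGS}, we pass from prime powers to real $q$ by polynomial interpolation, and we find multiplicities by specializing to $q=1$. The parking rule is a close relative of the $t$-PushTASEP~\cite{AMW} and of the juggling chains obtained from random matrices in~\cite{Kn,AL}. The mixing bound uses the path coupling idea of Bubley and Dyer~\cite{BuD}.

\subsection{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:results}, we define the walks and state the results.
\item In Section~\ref{sec:flags}, we realize the walks by matrices over $\F_q$.
\item In Section~\ref{sec:char}, we prove triangularity and find the eigenvalues.
\item In Section~\ref{sec:stat}, we treat the stationary distribution.
\item In Section~\ref{sec:mix}, we prove the mixing bounds and cutoff.
\end{itemize}

\section{Definitions and statements of main results}\label{sec:results}

Unless stated otherwise, $q\geqslant1$ is a real number.

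\subsection{Definition of the $q$-hyperplane walk}

\begin{defn}[Parking]\label{def:park}
A \emph{lot} is a subset $B\subseteq[n]$, whose elements we call \emph{sites}. Cars with labels $1,\dots,n$ enter the lot one at a time in a given order. If $k$ is a vacant site of $B$ when car $k$ enters, the car parks there. Otherwise it visits the vacant sites $i>k$ of $B$ in increasing order, and stops at each independently with probability $1-q^{-1}$. If it stops at none, it leaves.
\end{defn}

In the end every site $i\in B$ is occupied, by a car $\kappa(i)\leqslant i$. When $q=1$ we have $\kappa(i)=i$.

Call a map $\kappa\colon[n]\to[n]$ a \emph{substitution} if $\kappa(i)\leqslant i$ for all $i$. Write $x\circ\kappa=(x_{\kappa(1)},\dots,x_{\kappa(n)})$ and $H^\kappa=\{x\mid x\circ\kappa\in H\}$.

\begin{defn}
An arrangement $\A$ is \emph{stable} if
\begin{enumerate}
\item its hyperplanes containing the diagonal $\{x_1=\dots=x_n\}$ are exactly those of the braid arrangement;
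\item for every $H\in\A$ and every substitution $\kappa$, the set $H^\kappa$ belongs to $\A$ whenever it is a hyperplane.
\end{enumerate}
\end{defn}

By (2), the signs of $x\circ\kappa$ are determined by $\kappa$ and the signs of $x$.

\begin{example}
The braid arrangement is stable. So are the type $B$ arrangement $\{x_i=\pm x_j,\ x_i=0\}$ and the extended Catalan arrangements $\{x_i-x_j=k:\ |k|\leqslant m,\ k\in\mathbb Z\}$. Given any arrangement, choose coordinates so that none of its hyperplanes contains the diagonal. Adding the braid arrangement and all hyperplanes $H^\kappa$ then gives a finite stable arrangement.
\end{example}

From now on $\A$ is stable. The \emph{piles} of a face $F\ni f$ are the nonempty sets $F_c=\{i\mid f_i=c\}$, and $c$ is the \emph{level} of $F_c$. The piles and their order do not depend on the choice of $f$.

\begin{defn}[$q$-hyperplane walk]\label{def:walk}
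Let $F\ni f$ be a face and $C\ni x$ a chamber. Independently for each pile of $F$, park the cars in that pile, letting them enter in increasing order of their coordinates in $x$. Let $\kappa(i)$ be the car at site $i$. Move to the chamber containing
\begin{equation}\label{eq:move}
z=(1-\epsilon)f+\epsilon\,(x\circ\kappa)
\end{equation}
for small $\epsilon>0$. Let $M_F$ be the transition matrix of this move. Given probabilities $(w_F)$ on the faces, the \emph{$q$-hyperplane walk} has transition matrix $M=\sum_Fw_FM_F$.
\end{defn}

The point $z$ does lie in a chamber. Indeed, if $F\subseteq\{x_i=x_j\}$, then $i$ and $j$ are in the same pile and $\kappa(i)\ne\kappa(j)$. If $H\in\A$ is not a braid hyperplane, then $H^\kappa$ is empty or belongs to $\A$, so $x\circ\kappa\notin H$. By stability, the law of the new chamber depends only on $F$ and $C$. At $q=1$ we recover the walk of~\cite{BHR}.

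\begin{example}
Take the braid arrangement with $n=3$, the deck $123$, and $F=(\{2,3\},\{1\})$. In the lot $\{2,3\}$, site $3$ is filled first exactly when car $1$ passes site $2$ and stops at site $3$. So the new deck is $321$ with probability $q^{-1}(1-q^{-1})$, and $231$ otherwise.
\end{example}

\begin{prop}\label{prop:tsetlin}
On the braid arrangement, give weight $w_i$ to the face $(\{i\},[n]\setminus\{i\})$ for $i\in[n]$. Then $M$ is the $q$-Tsetlin library on permutations of~\cite{ABGS} with rates $w_1,\dots,w_n$.
\end{prop}

Proposition~\ref{prop:tsetlin} is proved in Section~\ref{ss:park}.

\subsection{Eigenvalues}
For a flat $X$, let $D(X)$ be the set of $i$ such that $x_i$ occurs in the equation of some hyperplane of $\A$ containing $X$. For a face $F\ni f$, define
\[
\coinv_X(F)=\#\{(k,i)\mid k<i,\ i\in D(X),\ f_k<f_i\},\qquad
\chi_X(F)=\begin{cases}q^{-\coinv_X(F)}&\text{if }F\subseteq X,\\0&\text{otherwise.}\end{cases}
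\]

\begin{theorem}\label{thm:main}
Let $\A$ be a stable arrangement and $q\geqslant1$. There is a basis in which all the matrices $M_F$ are triangular, with diagonal entry $\chi_X(F)$ at $|\mu(X)|$ basis vectors for each flat $X$. In particular,
\[
\det(T-M)=\prod_X(T-\lambda_X)^{|\mu(X)|},\qquad\text{where}\quad\lambda_X=\sum_{F\subseteq X}w_F\,q^{-\coinv_X(F)}.
\]
Moreover $\prod_X(M-\lambda_X)=0$. Hence $M$ is diagonalizable when the $\lambda_X$ are distinct, as they are for generic weights.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:char}. For the braid arrangement, flats are set partitions, and $|\mu(X)|$ counts the permutations whose cycles are the blocks of $X$. So there is one eigenvalue for each permutation $\tau$, namely
\[
\lambda_\tau=\sum_F w_F\,q^{-\#\{(k,i)\,\mid\,k<i,\ \tau(i)\ne i,\ k\text{ is in an earlier pile than }i\}},
\]
summed over the faces whose piles are preserved by $\tau$.

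\begin{example}
In type $A$ or $B$, give weight $w_i^\pm$ to the face containing $\pm e_i$. In type $A$, this moves card $i$ to the back or to the front. The flats with $D(X)=[n]\setminus S$ all have the eigenvalue
\[
\sum_{i\in S}\Bigl(w_i^++w_i^-\,q^{-\#\{j>i\,\mid\,j\notin S\}}\Bigr).
\]
By Zaslavsky's theorem and inclusion--exclusion, their total multiplicity is $\sum_j(-1)^j\binom mjc_{m-j}$, where $m=n-|S|$, and $c_m=m!$ in type $A$ and $c_m=2^mm!$ in type $B$. Type $A$ with all $w_i^+=0$ gives the spectrum found in~\cite{ABGS}.
\end{example}

\begin{remark}\label{rem:building}
Projections in the building cannot satisfy such a theorem. For $n=3$, the sums of the projections onto all points and onto all lines of the projective plane are the Hecke elements $1+T_1+T_2T_1$ and $1+T_2+T_1T_2$. In the two-dimensional representation given by
\[
1+T_1=\begin{pmatrix}1+q&\sqrt q\\0&0\end{pmatrix},\qquad1+T_2=\begin{pmatrix}0&0\\\sqrt q&1+q\end{pmatrix},
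\]
they act as $\left(\begin{smallmatrix}1&0\\q^{3/2}&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&q^{3/2}\\0&1\end{smallmatrix}\right)$. Each has eigenvalues $0$ and $1$, while their sum has eigenvalues $1\pm q^{3/2}$. So for $q>1$ they have no common triangular form.
\end{remark}

\begin{remark}
Hyperplane walks are always diagonalizable~\cite{BD}, but this fails for $q>1$. Give weight $\frac12$ to each of $(\{1,2\},\{3\})$ and $(\{1,3\},\{2\})$. For $j=2,3$, let $\phi_j$ be the probability, as a function of the deck, that site $1$ is filled first in the lot $\{1,j\}$. Modulo constants, $2M\phi_2=\phi_2$ and $2M\phi_3=\phi_3+(1-q^{-1})\phi_2$.
\end{remark}

\subsection{Stationary distribution}
Put $\gamma=1-\max_{H\in\A}\lambda_H$. For a face $F\ni f$, let $\coinv(F)=\#\{(k,i)\mid k<i,\ f_k<f_i\}$.

\begin{theorem}\label{thm:stat}
The spectral gap of $M$ is $\gamma$.
\begin{enumerate}
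\item The stationary distribution $\Psi$ is unique if and only if $\gamma>0$. In that case every row of
\[
\prod_{X\ne\R^n}\frac{M-\lambda_X}{1-\lambda_X}
\]
is equal to $\Psi$.
\item On the braid arrangement, suppose that $w_Fq^{-\coinv(F)}$ depends only on the sequence of pile sizes of $F$. Then the Mallows measure, proportional to $q^{\coinv(\pi)}$ on decks $\pi$, is stationary.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:stat} is proved in Section~\ref{sec:stat}.

\subsection{Convergence to stationarity}
Suppose that $\gamma>0$. Let $d(s)=\max_C\|M^s(C,\cdot)-\Psi\|$, where $\|\cdot\|$ is total variation distance, and let $\tmix=\min\{s\mid d(s)\leqslant\frac14\}$.

\begin{theorem}\label{thm:mix}\leavevmode
\begin{enumerate}
\item For every stable arrangement and every prime power $q$, we have $\tmix\leqslant\lceil2(n+2)^3/\gamma\rceil$.
\item For the braid arrangement and every real $q\geqslant1$, we have $d(s)\leqslant\binom n2\,8^n(1-\gamma/2)^s$. Hence $\tmix=O(n/\gamma)$, uniformly in $q$ and the weights.
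\end{enumerate}
\end{theorem}

Fix $m\geqslant2$ and positive probabilities $p_1,\dots,p_m$. The \emph{deformed riffle shuffle} is the walk on the braid arrangement in which each card independently receives level $j$ with probability $p_j$. At $q=1$ and $p_1=p_2=\frac12$, it is the inverse riffle shuffle, which has cutoff at $\frac32\log_2n$~\cite{BaD}.

\begin{theorem}\label{thm:cutoff}
Fix $q>1$. The deformed riffle shuffle has cutoff at
\[
t_n=\frac{p_1}{1-p_1}\,(1-q^{-1})\,n.
\]
More precisely, $d(\lfloor t_n-\alpha_n\sqrt n\rfloor)\to1$ if $\alpha_n\to\infty$ and $\alpha_n\sqrt n\leqslant t_n$, and there is a constant $K$ such that $d(\lceil t_n+K\sqrt n\log n\rceil)\to0$.
\end{theorem}

This walk has $\gamma\geqslant1-\sum_jp_j^2$, so the factor $n$ in Theorem~\ref{thm:mix}(2) cannot be improved. Both theorems are proved in Section~\ref{sec:mix}.

\section{Relationship to flags over finite fields}\label{sec:flags}

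In this section $q$ is a prime power. All parking probabilities are polynomials in $q^{-1}$. Thus a polynomial identity among them that holds for prime powers holds for all real $q\geqslant1$. We refer to this as \emph{interpolation}.

\subsection{Parking and Gaussian elimination}\label{ss:park}
Let $N_B$ be the group of lower unitriangular matrices over $\F_q$ with rows and columns indexed by $B\subseteq[n]$, and let $N=N_{[n]}$. For a matrix $R$, write $R_B$ for the submatrix of rows indexed by $B$.

An index $i$ is a \emph{pivot} of a subspace $V\subseteq\F_q^B$ if some vector of $V$ has its first nonzero entry at $i$. There are $\dim V$ pivots, and they do not change when $N_B$ acts. For a space $Y$ of row vectors of length $n$, let $\fin(Y)$ be the set of positions of the \emph{last} nonzero entries of its vectors. There is $b\in N$ such that the rows of $b_{\fin(Y)}$ are a basis of $Y$.

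Let $R$ be a $B\times I$ matrix with linearly independent rows, where $B,I\subseteq[n]$, and let $x\in\R^I$ have distinct coordinates. Let $V_c(R,x)$ be the span of the columns $k$ of $R$ with $x_k\leqslant c$. These spaces form a flag, and we define $R*x\in\R^B$ by
\[
(R*x)_i=\min\{c\mid i\text{ is a pivot of }V_c(R,x)\}.
\]

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item We have $(uR)*x=R*x$ for $u\in N_B$.
\item Let $y=R*x$. There is $u\in N_B$ such that $(ZR)*x=(Zu)*y$ for every matrix $Z$ with independent rows and columns indexed by $B$.
\item We have $R*x=x\circ\kappa$ for an injection $\kappa\colon B\to I$ that depends only on $R$ and the relative order of the coordinates of $x$. Its image is the set of columns that are not in the span of the preceding ones in this order. If $R_{ik}=0$ whenever $k>i$, then $\kappa(i)\leqslant i$.
\end{enumerate}
\end{lemma}

\begin{proof}
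Part (1) is the invariance of pivots. For (2), take as column $i$ of $u$ a vector of $V_{y_i}(R,x)$ whose first nonzero entry is a $1$ at $i$. Then $V_c(R,x)=V_c(u,y)$ for all $c$, and we apply $Z$ to both sides. For (3), each column outside the span of the preceding ones creates exactly one new pivot. If column $k$ creates the pivot $i$, it increases the rank of the rows with index at most $i$, so it is nonzero in one of those rows.
\end{proof}

\begin{lemma}\label{lem:park}
Let $b$ be uniform in $N$, and let $x\in\R^n$ have distinct coordinates. Then $b_B*x=x\circ\kappa$, where $\kappa$ has the law of parking in the lot $B$ with cars entering in increasing order of $x$. The outcomes for disjoint lots are independent.
\end{lemma}

\begin{proof}
Expose the columns of $b_B$ in increasing order of $x$. Suppose that the exposed ones span $V$, with pivot set $S$, and that column $k$ is next. Subtract from it the unique vector of $V$ that agrees with it on $S$. This vector depends only on $V$ and the entries of column $k$ in $S$. It vanishes at all positions less than $k$, and also at $k$ if $k\notin S$. So the difference vanishes on $S$ and before $k$, equals $1$ at $k$ if $k\in B\setminus S$, and has independent uniform entries at the positions $i>k$ of $B\setminus S$. Its first nonzero entry, if any, is the new pivot. This is the rule of Definition~\ref{def:park}. The last claim holds because the rows of $b$ are independent random vectors.
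\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tsetlin}]
By~\cite[Sections 2.4 and 3.1]{ABGS}, for prime powers $q$ the $q$-Tsetlin library moves as follows. From the deck $\pi$, choose $i$ with probability $w_i$ and a uniform line with pivot $i$. Put this line in front of the flag generated by $e_{\pi_1},\dots,e_{\pi_n}$, and record the order in which the pivots of the new flag appear.

We may take the line spanned by $b^{-1}e_i$, with $b$ uniform in $N$. Multiplying by $b$ preserves pivots and gives the sequence $e_i,be_{\pi_1},\dots,be_{\pi_n}$. The first pivot is $i$, and the others appear as they do for the matrix $b_{[n]\setminus\{i\}}$. By Lemma~\ref{lem:park}, this is the move of Definition~\ref{def:walk}. The entries of both transition matrices are Laurent polynomials in $q$, so they agree for all $q$.
\end{proof}

\subsection{Parking after a move}
Fix a face $F$ and a point $f\in F$.

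\begin{lemma}\label{lem:split}
Let $a\in N$ and $B\subseteq[n]$. For $v\in N_B$ and $i\in B$, let $c_i$ be the lowest level such that row $i$ of $va_B$ does not vanish on the pile $F_{c_i}$. Let $r_i$ be this row with its entries outside $F_{c_i}$ replaced by zeros.
\begin{enumerate}
\item One can choose $v$ so that the rows $r_i$, $i\in B$, are linearly independent.
\item For any such $v$, put $B_c=\{i\in B\mid c_i=c\}$. Suppose that $z$ has distinct coordinates and that $z_k<z_l$ whenever $f_k<f_l$. Then the restriction of $a_B*z$ to $B_c$ is $r_{B_c}*z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose each row of $v$ to make $c_i$ as large as possible. Rows $r_i$ of different levels have disjoint supports. A linear relation among rows of one level would allow us to increase $c_i$ for the largest index $i$ in the relation. This proves (1).

For (2), replace $a_B$ by $va_B$, using Lemma~\ref{lem:basic}(1). The resulting matrix is block triangular, and its diagonal blocks have independent rows. So its columns of level less than $c$ span the coordinate subspace indexed by $\bigcup_{c'<c}B_{c'}$. Modulo this subspace, its columns of level $c$ are those of $r_{B_c}$.
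\end{proof}

Fix one such $v$ for each $a_B$, and call $(c_i,r_i)_{i\in B}$ the \emph{splitting} of $a_B$. Row $i$ of $va_B$ has its last nonzero entry, a $1$, at $i$. Therefore
\begin{equation}\label{eq:support}
r_{ik}=0\ \text{ for }k>i,\qquad r_{ii}=\begin{cases}1&\text{if }c_i=f_i,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $\Pi$ is a family of disjoint lots with union $D$, write $a_\Pi*z\in\R^D$ for the vector whose restriction to each $B\in\Pi$ is $a_B*z$.

\begin{prop}\label{prop:key}
Let $x$ lie in a chamber, and let $a,b$ be independent and uniform in $N$. Define $x'\in\R^n$ by $x'_{F_c}=b_{F_c}*x$, so that $z=(1-\epsilon)f+\epsilon x'$ has the law of~\eqref{eq:move}. Split $a_B$ for each $B\in\Pi$. Put $\cv=(c_i)_{i\in D}$, and define $\xi\in\R^D$ by
\begin{equation}\label{eq:xi}
\xi_{B_c}=(r_{B_c}b)*x\qquad\text{for all $B\in\Pi$ and all levels $c$.}
\end{equation}
Then $a_\Pi*z$ has the same law as $(1-\epsilon)\cv+\epsilon\xi$.
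\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:basic}(2) to each $b_{F_c}$, and assemble the resulting matrices into one matrix $u\in N$, block diagonal with respect to the piles. Given $b$, the product $au$ is uniform in $N$. So $a_\Pi*z$ and $(au)_\Pi*z$ have the same law.

Since $u$ is invertible and block diagonal, the matrix $v$ used to split $a_B$ also satisfies Lemma~\ref{lem:split}(1) for $(au)_B$, with the same levels $c_i$ and with rows $r_iu$. So the restriction of $(au)_B*z$ to $B_c$ is $(r_{B_c}u)*z$. These rows are supported on $F_c$, where $z=(1-\epsilon)c+\epsilon x'$. By the choice of $u$, the restriction equals $(1-\epsilon)c+\epsilon\,(r_{B_c}b)*x$.
\end{proof}

\section{Characteristic polynomial of the $q$-hyperplane walk}\label{sec:char}

\subsection{Observables}
For $\HH\subseteq\A$, let $D(\HH)$ be the set of $i$ such that $x_i$ occurs in the equation of some $H\in\HH$. Let $\mathscr I$ consist of the sets
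\[
\A_X=\{H\in\A\mid H\supseteq X\}\quad(X\text{ a flat}),\qquad\A^D=\{H\in\A\mid D(\{H\})\subseteq D\}\quad(D\subseteq[n]).
\]
A hyperplane containing a nonempty intersection $\bigcap\HH$ involves only coordinates in $D(\HH)$. It follows that the members of $\mathscr I$ with nonempty intersection are exactly the sets $\A_X$. It also follows that
\[
\HH_F=\{H\in\HH\mid H\supseteq F\}
\]
belongs to $\mathscr I$ for every $\HH\in\mathscr I$ and every face $F$.

If $\HH=\A_X$, put $\chi_\HH=\chi_X$ and $\rk\HH=\operatorname{codim}X$. If $\bigcap\HH$ is empty, put $\chi_\HH=0$ and $\rk\HH=n+1$. The \emph{height} of $\HH\in\mathscr I$ is
\[
\hgt\HH=\rk\HH+(n+2)\sum_{i\in D(\HH)}i.
\]
It is at most $(n+2)^3/2$, and it is zero only for $\HH=\emptyset$. If $\HH_F\ne\HH$, then $\hgt\HH_F<\hgt\HH$.

The \emph{lots} of $\HH\in\mathscr I$ are the classes of $D(\HH)$ under the equivalence relation in which $i\sim j$ if $i=j$ or $\{x_i=x_j\}\in\HH$.

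\begin{defn}
Let $q$ be a prime power, and let $\Pi$ be the family of lots of $\HH\in\mathscr I$. An \emph{observable of type $\HH$} is a function on chambers of the form
\[
\phi(C)=\E\,\Phi\Bigl(\bigl(\sigma_H(b_\Pi*x)\bigr)_{H\in\HH}\Bigr),\qquad x\in C,
\]
where $b$ is uniform in $N$ and $\Phi$ is any function of the signs with values in $[0,1]$.
\end{defn}

By stability and Lemma~\ref{lem:basic}(3), this does not depend on the choice of $x\in C$. Observables of type $\emptyset$ are constant. The set $\A=\A^{[n]}$ has the single lot $[n]$, and $b*x=x$, so every function with values in $[0,1]$ is an observable of type $\A$.

\begin{prop}\label{prop:triangular}
Let $q$ be a prime power, $\phi$ an observable of type $\HH$, and $F$ a face. Then $M_F\phi=\E\,\phi_a$ for a random observable $\phi_a$ with the following property. On an event of probability $\chi_\HH(F)$ we have $\phi_a=\phi$, and off this event $\phi_a$ has a type of smaller height.
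\end{prop}

\begin{proof}
Let $D=D(\HH)$, and use the notation of Proposition~\ref{prop:key} for the lots $\Pi$ of $\HH$. For small $\epsilon$, the sign of $H\in\HH$ at $(1-\epsilon)\cv+\epsilon\xi$ is
\[
s_H=\begin{cases}\sigma_H(\cv)&\text{if }\sigma_H(\cv)\ne0,\\\sigma_H(\xi)&\text{otherwise.}\end{cases}
\]
Thus $M_F\phi=\E\,\phi_a$, where $\phi_a(C)$ is the expectation of $\Phi((s_H)_{H\in\HH})$ over $b$, with $a$ fixed. Fixing $a$ fixes $\cv$ and the matrix $r$ with rows $r_i$, $i\in D$. There are two cases.

\smallskip
\emph{Case 1: $c_i=f_i$ for all $i\in D$.} By~\eqref{eq:support}, $r=b^0_D$ for some $b^0\in N$. Also $B_c=B\cap F_c$. Since $b^0b$ is uniform in $N$, the vector $\xi$ has the law of $b_{\Pi'}*x$, where $\Pi'$ consists of the nonempty sets $B\cap F_c$. These are the lots of $\HH_F$, together with singletons outside $D(\HH_F)$. We have $s_H=\sigma_H(\xi)$ for $H\in\HH_F$, while $s_H=\sigma_H(f)$ is constant for the other $H\in\HH$. So $\phi_a$ is an observable of type $\HH_F$. If $\HH_F=\HH$, it is $\phi$ itself.

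\smallskip
\emph{Case 2: $c_i\ne f_i$ for some $i\in D$.} Let $Y$ be the row space of $r$, and let $D'=\fin(Y)$. The number $|D'\cap[k,n]|$ is the rank of the columns of $r$ with index at least $k$. By~\eqref{eq:support}, it is at most $|D\cap[k,n]|$, with strict inequality if $k\in D$ and $c_k\ne f_k$. Summing over $k$ gives
\[
\sum_{i\in D'}i<\sum_{i\in D}i,\qquad\text{and hence}\qquad\hgt\A^{D'}<\hgt\HH.
\]
We show that $\phi_a$ is an observable of type $\A^{D'}$.

Choose $b^0\in N$ such that the rows of $b^0_{D'}$ are a basis of $Y$, and write $r=Zb^0_{D'}$. By~\eqref{eq:support}, $Z_{ik}=0$ for $k>i$. Let $u$ be uniform in $N_{D'}$ and independent of $b$. Then $b^0_{D'}b$ has the same law as $ub_{D'}$. So the pieces~\eqref{eq:xi} of $\xi$ have the same joint law as the vectors $(Z_{B_c}ub_{D'})*x$.

Put $y=b_{D'}*x$. By Lemma~\ref{lem:basic}(2), these vectors equal $(Z_{B_c}uu^0)*y$ for some $u^0\in N_{D'}$ that depends only on $b$ and $x$. As $uu^0$ is uniform and independent of $b$, we may assume that
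\[
\xi_{B_c}=(Z_{B_c}u)*y\qquad\text{for all $B$ and $c$.}
\]
By Lemma~\ref{lem:basic}(3), $\xi=y\circ\kappa$ for a map $\kappa\colon D\to D'$ with $\kappa(i)\leqslant i$, determined by $u$ and the relative order of the coordinates of $y$. This order is recorded by the signs of $y$ on $\A^{D'}$. By stability, for each $H\in\HH$ the sign $\sigma_H(y\circ\kappa)$ is determined by $\kappa$ and these same signs. Averaging over $u$, we find that $\phi_a(C)$ is the expectation of a fixed $[0,1]$-valued function of $(\sigma_H(b_{D'}*x))_{H\in\A^{D'}}$. Since $\A^{D'}$ is empty or has the single lot $D'$, this proves the claim.

\smallskip
It remains to compute the probability that $\HH_F=\HH$ and Case 1 occurs. The first condition says that $\HH=\A_X$ with $F\subseteq X$. Each lot $B$ then lies in a single pile $F_c$. All the levels $c_i$, $i\in B$, equal $c$ if and only if $a_B$ vanishes on the piles of lower level. So Case 1 occurs if and only if $a_{ik}=0$ for all $i\in D(X)$ and $k<i$ with $f_k<f_i$. This has probability $q^{-\coinv_X(F)}$.
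\end{proof}

\subsection{Eigenvalues and multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List $\mathscr I$ as $\HH_1,\dots,\HH_L$ by weakly increasing height, and write $\chi_k=\chi_{\HH_k}$. Suppose first that $q$ is a prime power. Let $\mathcal V_k$ be the span of the observables of types $\HH_1,\dots,\HH_k$. Then $\mathcal V_0=0$, the space $\mathcal V_L$ contains all functions, and $(M_F-\chi_k(F))\mathcal V_k\subseteq\mathcal V_{k-1}$ by Proposition~\ref{prop:triangular}. Therefore
\begin{equation}\label{eq:nil}
\bigl(M_{G_1}-\chi_1(G_1)\bigr)\cdots\bigl(M_{G_L}-\chi_L(G_L)\bigr)=0\qquad\text{for all faces }G_1,\dots,G_L.
\end{equation}
By interpolation, \eqref{eq:nil} holds for every real $q\geqslant1$.

For such $q$, let $\mathcal W_L$ be the space of all functions on chambers, and define
\[
\mathcal W_{k-1}=\sum_F\bigl(M_F-\chi_k(F)\bigr)\mathcal W_k.
\]
If $\mathcal W_k$ is invariant under all $M_F$, then it contains $\mathcal W_{k-1}$, and so $\mathcal W_{k-1}$ is invariant too. By~\eqref{eq:nil}, $\mathcal W_0=0$. We thus have an invariant filtration in which $M_F$ acts on $\mathcal W_k/\mathcal W_{k-1}$ as the scalar $\chi_k(F)$.

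For $\HH_k=\A_X$, let $m_X(q)$ be the dimension of this quotient. Then
\begin{equation}\label{eq:trace}
\tr M_F=\sum_Xm_X(q)\,\chi_X(F)\qquad\text{for every face }F.
\end{equation}
Choose for each flat $X'$ a face $F$ that spans it. Then $\chi_X(F)\ne0$ if and only if $X\supseteq X'$. So these equations form an invertible triangular system, and the functions $\chi_X$ are linearly independent. The solution $m_X(q)$ is continuous in $q\geqslant1$ and takes integer values, so it is constant.

At $q=1$, the trace of $M_F$ counts the chambers with $FC=C$. These correspond to the chambers of the arrangement of hyperplanes containing $F$. By Zaslavsky's theorem there are $\sum_{X\supseteq F}|\mu(X)|$ of them. Comparison with~\eqref{eq:trace} gives $m_X=|\mu(X)|$.

These dimensions add up to the number of chambers, so the quotients with $\bigcap\HH_k=\emptyset$ vanish. The filtration therefore has exactly one nonzero quotient for each flat $X$, on which $M$ acts as $\lambda_X$. All the assertions follow.
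\end{proof}

\section{The stationary distribution}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
If $X\subseteq H$, then $D(H)\subseteq D(X)$, so $0\leqslant\chi_X\leqslant\chi_H$. Thus, apart from one copy of $\lambda_{\R^n}=1$, the eigenvalues lie in $[0,1-\gamma]$, and $1-\gamma$ is among them. For a stochastic matrix, the multiplicity of the eigenvalue $1$ is the number of recurrent classes. This gives the criterion in (1). Let $Q$ be the product in (1). By Theorem~\ref{thm:main} we have $QM=Q$, and the rows of $Q$ sum to $1$. So each row is $\Psi$.

For (2), let $q$ be a prime power, fix $x$ in a chamber, and let $g$ be uniform in $\mathrm{GL}_n(\F_q)$. The deck of $g*x$ has the Mallows law, because $q^{\coinv(\pi)}$ flags have their pivots appear in the order $\pi$. Let $b$ be uniform in $N$ and independent of $g$. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:park}, the pile orders after applying $F$ to this deck have the joint law of the orders of the vectors $(b_{F_j}g)*x$. Now $bg$ is uniform, and its law is invariant under left multiplication by $\prod_j\mathrm{GL}(\F_q^{F_j})$. So these orders are independent, each with the Mallows law. By interpolation, the same holds for all real $q\geqslant1$.

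Hence $M_F$ sends the Mallows measure to the measure on decks $\pi$ refining $F$ that is proportional to $q^{\coinv(\pi)-\coinv(F)}$. Its normalizing constant depends only on the pile sizes. Each deck refines exactly one face with a given sequence of pile sizes, and summing over $F$ proves (2).
\end{proof}

\section{Convergence to stationarity}\label{sec:mix}

We use throughout that $d(s)\leqslant\max_{C,C'}\|M^s(C,\cdot)-M^s(C',\cdot)\|$.

\subsection{Stable arrangements}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(1)]
Let $\phi_0$ be the indicator function of a set of chambers. Iterating Proposition~\ref{prop:triangular} gives a sequence of random observables $\phi_s$ with $M^s\phi_0=\E\,\phi_s$. While the type is nonempty, its height drops at each step with probability at least $\gamma$, and it never increases. So the time $\tau$ to reach type $\emptyset$ has mean at most $(n+2)^3/(2\gamma)$. From then on $\phi_s$ is constant. Therefore $d(s)\leqslant\P(\tau>s)\leqslant(n+2)^3/(2\gamma s)$.
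\end{proof}

\subsection{A dual branching process}
For the rest of the paper $\A$ is the braid arrangement. For a face $F=(F_1,\dots,F_m)$, let $F^\downarrow$ be the deck that lists the piles in order, each in decreasing order.

\begin{defn}\label{def:branch}
Consider the branching process whose individuals are lots. A lot $B$ draws a face $F$ with probability $w_F$ and parks the cars in the order $F^\downarrow$. Its children are the sets
\[
B^j=\{k\in F_j\mid\text{car }k\text{ parks in }B\}.
\]
Children with fewer than two elements are discarded. Let $Z_s$ be the size of generation $s$, starting from the single lot $[n]$.
\end{defn}

Note that $\sum_j|B^j|=|B|$. Since each car parks at a site at least as large as its label, the $i$-th largest element of a child is at most the $i$-th largest element of its parent.

\begin{prop}\label{prop:dual}
For every real $q\geqslant1$, we have $d(s)\leqslant\binom n2\,\E Z_s$.
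\end{prop}

\begin{proof}
We first observe that the law of the set of sites occupied by a given set of cars does not depend on their order. For prime powers, this set is the pivot set of the span of the corresponding columns in Lemma~\ref{lem:park}. The general case follows by interpolation.

An \emph{edge} is a pair of decks that differ by exchanging the cards in positions $k$ and $k+1$. Its \emph{type} is $(S,A)$, where $S$ is the set of the first $k-1$ cards and $A$ is the set of exchanged cards. Given a face $F$, park the cars of $S$ and then those of $A$ in each pile $F_j$. Let $S_j$ and $A_j$ be the sets of sites they occupy. For a function $h$ on types, put
\[
(L_Fh)(S,A)=\sum_j\E\Bigl[\mathbf 1_{\{|A_j|=2\}}\,h(F_1\cup\dots\cup F_{j-1}\cup S_j,\,A_j)\Bigr],\qquad L=\sum_Fw_FL_F.
\]
Let $\delta_s(S,A)$ be the largest total variation distance after $s$ steps between the walks started at the two ends of an edge of type $(S,A)$.

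We couple one move from the two ends as follows. Use the same face. In each pile, let the first $k-1$ cars behave identically, couple the next two so that they occupy the same set of sites, and let the remaining cars behave identically. The two orders of the pile $F_j$ then agree, except possibly for an exchange of the two adjacent cards $A_j$ when $|A_j|=2$. Making these exchanges one at a time gives $\delta_{s+1}\leqslant L\delta_s$. Hence $\delta_s\leqslant L^s1$.

For a lot $B$, let $h_B(S,A)$ be the probability that both cars of $A$ park in $B$ when they enter directly after the cars of $S$. Then $h_{[n]}=1$, and $h_B=0$ if $|B|\leqslant1$. We claim that
\begin{equation}\label{eq:dual}
L_Fh_B=\sum_j\E\,h_{B^j},
\end{equation}
where the $B^j$ are formed with the face $F$ as in Definition~\ref{def:branch}.

By interpolation, we may assume that $q$ is a prime power. Take a deck $\pi$ at one end of an edge of type $(S,A)$, set $x_{\pi_i}=i$, and give the pile $F_j$ level $j$. In the notation of Proposition~\ref{prop:key} with $\Pi=\{B\}$, the $j$-th term of $(L_Fh_B)(S,A)$ is the probability that both $(1-\epsilon)j+\epsilon k$ and $(1-\epsilon)j+\epsilon(k+1)$ are coordinates of $a_B*z$. By that proposition, it is the probability that both $k$ and $k+1$ are coordinates of $(r_{B_j}b)*x$.

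By Lemma~\ref{lem:basic}(3), this last event depends only on the row space of $r_{B_j}b$. Let $Y_j$ be the row space of $r_{B_j}$. Given $a$, the row space of $r_{B_j}b$ has the law of that of $b_{\fin(Y_j)}$. So the conditional probability of the event is $h_{\fin(Y_j)}(S,A)$. Finally, $\fin(Y_j)$ is the set of columns of $r_{B_j}$ that are not in the span of the columns with larger index. By Lemmas~\ref{lem:park} and~\ref{lem:split}(2), applied to the deck $F^\downarrow$, this set has the law of $B^j$. This proves~\eqref{eq:dual}.

Iterating~\eqref{eq:dual}, we see that $L^s1=L^sh_{[n]}$ is the expected sum of $h_B$ over the lots $B$ of generation $s$. This is at most $\E Z_s$. Any two decks are joined by at most $\binom n2$ edges, and the result follows.
\end{proof}

\begin{lemma}\label{lem:potential}
The expected number of descendants of a lot $B$ after $s$ generations is at most $8^{\max B}(1-\gamma/2)^s$.
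\end{lemma}

\begin{proof}
Let $i_1>i_2$ be the two largest elements of $B$, and give $B$ the mass $2^{|B|+i_1+i_2}$. This lies between $1$ and $8^{\max B}$.

Suppose that the cars that park come from at least two piles. Since $2^l+2^{l'}\leqslant2^{l+l'-1}$ for $l,l'\geqslant2$, the retained children have at most half the mass of $B$ in total. If the cars come from a single pile, there is one child. Its mass is again at most half that of $B$, unless its two largest elements are $i_1$ and $i_2$, in which case the masses are equal.

In this last event, $i_1$ and $i_2$ lie in the same pile, and no car of an earlier pile parks. Given $F$, this has probability at most $\chi_H(F)$, where $H=\{x_{i_1}=x_{i_2}\}$. So its probability is at most $\lambda_H\leqslant1-\gamma$. The expected total mass therefore shrinks by a factor of $1-\gamma/2$ or better in each generation.
\end{proof}

Proposition~\ref{prop:dual} and Lemma~\ref{lem:potential} prove Theorem~\ref{thm:mix}(2).

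\subsection{Cutoff for the deformed riffle shuffle}
Fix $q>1$, and put $p=p_1$ and $\theta=p(1-q^{-1})$. Let $J$ be a random variable with
\[
\P(J=0)=p,\qquad\P(J=k)=(1-p)\,\theta(1-\theta)^{k-1}\quad(k\geqslant1).
\]
Its mean is $\nu=(1-p)/\theta$, so $t_n=n/\nu$. Let $W_s$ be the sum of $s$ independent copies of $J$. Constants below depend only on $q$ and $p_1,\dots,p_m$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cutoff}]
Suppose that the top card is $i$. Car $i$ is the first to enter the pile of level $1$. With probability $p$, site $i$ is in this pile. Otherwise, each later site independently belongs to the pile and stops the car with probability $\theta$. If the car parks, its site is the new top card. So we may couple the walk with $W_s$ in such a way that the top card after $s$ steps is $i+W_s$ whenever $i+W_s\leqslant n$.

Let $s=\lfloor t_n-\alpha_n\sqrt n\rfloor$ and $\Delta=\sqrt{\alpha_nn}$. Chebyshev's inequality gives $\P(|W_s-\nu s|>\Delta)=O(1/\alpha_n)$. Since $n-\nu s\geqslant\nu\alpha_n\sqrt n$, we can choose at least a constant times $\sqrt{\alpha_n}$ initial top cards $i$ for which the intervals $[i+\nu s-\Delta,\,i+\nu s+\Delta]$ are disjoint and lie below $n$. For one of these intervals, the top card lies in it with probability $O(\alpha_n^{-1/2})$ under $\Psi$. Hence $d(s)\geqslant1-O(\alpha_n^{-1/2})$.
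\end{proof}

For the upper bound, call the child formed by the cars of level $1$ the \emph{first} child, and call the others \emph{late}. Let $B^{(s)}$ be the set obtained from $B$ by taking the first child $s$ times, without discarding small sets.

\begin{lemma}\label{lem:first}
For every integer $y\geqslant1$,
\[
\P\bigl(B^{(s)}\cap[y,n]\ne\emptyset\bigr)\leqslant\frac q{q-1}\,\P(W_s\leqslant\max B-y).
\]
\end{lemma}

\begin{proof}
Put $G_B(y)=1-q^{-|B\cap[y,n]|}$. We claim that $\E\,G_{B^{(1)}}(y)=\E\,G_B(y+J)$. By interpolation, we may take $q$ to be a prime power.

Let $P$ be the set of cards of level $1$. These enter first and in decreasing order. So $|B^{(1)}\cap[y,n]|$ is the rank of the columns $P\cap[y,n]$ of $a_B$, with $a$ uniform in $N$. Hence $\E\,G_{B^{(1)}}(y)$ is the probability that $\eta a_B$ is nonzero somewhere on $P\cap[y,n]$, where $\eta$ is a uniform row vector in $\F_q^B$.

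Let $I$ be the position of the last nonzero entry of $\eta$, with $I=0$ if $\eta=0$. Then $\P(I\geqslant y)=G_B(y)$. Given $\eta\ne0$, the vector $\eta a_B$ is nonzero at $I$, zero after $I$, and has independent uniform entries before $I$. So the required probability is $\P(I-J\geqslant y)$, with $J$ independent of $I$. This proves the claim.

By iteration, $\E\,G_{B^{(s)}}(y)=\E\,G_B(y+W_s)\leqslant\P(W_s\leqslant\max B-y)$. On the event in the statement, $G_{B^{(s)}}(y)\geqslant1-q^{-1}$.
\end{proof}

\begin{lemma}\label{lem:late}
Let $U$ be the set of sites of $B$ left vacant by the cars of level $1$. Then $|U|$ is stochastically at most binomial with parameters $|B|$ and $1-p$, and $\P(i\in U)\leqslant q^{|B|}(1-\theta)^i$. Every late child has at most $|U|$ elements, none larger than $\max U$.
\end{lemma}

\begin{proof}
Let $P$ be the set of cards of level $1$. A site in $P$ is filled by the time its own car has entered, so $U\subseteq B\setminus P$.

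Next, attach independent coins to the pairs of a car and a site, and expose those at the sites less than $i$. At least $|P\cap[1,i]|-|B|$ cars of level $1$ with labels at most $i$ do not park before site $i$. Each of them stops at $i$, if it is vacant, with probability at least $1-q^{-1}$. So $\P(i\in U\mid P)\leqslant q^{|B|-|P\cap[1,i]|}$, and averaging over $P$ gives the bound. The last claim holds because the late cars park in $U$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cutoff}]
Since $J\geqslant0$, we have $\E\,e^{-\beta J}\leqslant\exp(-\beta\nu+\beta^2\E J^2/2)$ for $\beta\geqslant0$. Hence
\[
\P(W_s\leqslant\nu s-\Delta)\leqslant\exp\bigl(-\Delta^2/(2s\,\E J^2)\bigr)\qquad\text{for }\Delta\geqslant0.
\]
We can therefore choose constants $K_1,\dots,K_4$, in this order, so that for any lot $B$ and any $s\geqslant1$, each of the following fails with probability $O(n^{-10})$.
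\begin{enumerate}
\item[(a)] The set $B^{(s)}$ is empty, or $\max B^{(s)}\leqslant\max B-\nu s+K_1\sqrt{s\log n}$.
\item[(b)] If $|B|\geqslant K_2\log n$, every late child has size at most $(1-p/2)|B|$.
\item[(c)] If $|B|<K_2\log n$, every late child is contained in $[1,K_3\log n]$.
\item[(d)] If $B\subseteq[1,K_3\log n]$, then $B$ has no descendants after $K_4\log n$ generations.
\end{enumerate}
Here (a) follows from Lemma~\ref{lem:first}, (b) and (c) from Lemma~\ref{lem:late} and Hoeffding's inequality, and (d) from Lemma~\ref{lem:potential} with $\gamma\geqslant1-\sum_jp_j^2$.

Each generation has at most $n/2$ individuals. So, outside an event of probability $O(n^{-7})$, all four statements hold for all individuals in the first $2t_n$ generations and all $s\leqslant2t_n$. Assume this, and consider a line of descent from $[n]$ of length at most $2t_n$. Neither the size nor the maximum increases along it.

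By (b) and (c), there is $R=O(\log n)$ such that the $R$-th late step, if it occurs, produces a subset of $[1,K_3\log n]$. By (d), the line then ends within $O(\log n)$ further steps. Before that late step, or along the whole line if there is no such step, the steps to first children form at most $R$ runs. Let $s\leqslant2t_n$ be their total length. Applying (a) to each run and using the Cauchy--Schwarz inequality, we get
\[
1\leqslant n-\nu s+K_1\sqrt{Rs\log n}.
\]
Thus $s\leqslant t_n+O(\sqrt n\log n)$, and the same bound holds for the length of the whole line.

Consequently, for a sufficiently large constant $K$ and $s^*=\lceil t_n+K\sqrt n\log n\rceil$, we have $\P(Z_{s^*}>0)=O(n^{-7})$. Since $Z_{s^*}\leqslant n/2$, Proposition~\ref{prop:dual} gives $d(s^*)=O(n^{-4})$.
\end{proof}

\end{document}
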